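\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{Consistency Proof for Multi-Time Equations of\\ Point Charges and Photons in 1+3 Dimensions\\ Without Ultraviolet Cut-Off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cA}{\mathcal{A}}
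\newcommand{\CCC}{\mathbb{C}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
A multi-time wave function obeys one evolution equation per particle, and these equations must be consistent with each other. The published consistency proofs for models with particle creation in 1+3 dimensions use an ultraviolet cut-off that breaks Lorentz invariance. We remove the cut-off for a model of quantum electrodynamics. It consists of $M$ point charges minimally coupled to the quantized Maxwell field, as in the theory of Dirac, Fock, and Podolsky, except that the Dirac matrices are replaced by a 4-velocity variable and the mass term by a Lorentz invariant operator that changes the velocity. We prove existence and uniqueness of solutions of the renormalized multi-time equations. The resulting evolution between Cauchy surfaces is unitary, local, and Poincar\'e covariant. It satisfies Maxwell's equations with point sources, is not free, and is the limit of the Coulomb gauge dynamics of smeared charges. There is no infrared cut-off and no bound on the photon number. The one smallness condition is independent of $M$ and admits the physical value of the fine structure constant.
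\end{abstract}

\tableofcontents

\section{Introduction}

A Lorentz boost turns simultaneous points into non-simultaneous ones. A many-particle wave function that transforms simply under boosts therefore needs one space-time point for each particle,
\be
\Phi(x_1,\ldots,x_M),\qquad x_k\in\RRR^4,
\ee
and it is naturally defined where these points are pairwise spacelike. The restriction of such a \emph{multi-time wave function} to a Cauchy surface is the state on that surface in the sense of Tomonaga and Schwinger, and it yields the detection probabilities there \cite{LT20}.

One would like to define a quantum field theory by covariant equations for $\Phi$ \cite{PT14,LT24}. Lill, Nickel, and Tumulka \cite{LNT} showed that such equations can be solved for a model with particle creation, provided that the particles are smeared over a length $\delta>0$. This ultraviolet (UV) cut-off singles out a frame, removes some spacelike configurations from the domain of $\Phi$, and allows propagation outside the light cone. Those authors point to two further goals: to dispense with the cut-off in 1+3 dimensions, and to treat quantum electrodynamics (QED). Here we do both, for charges that obey a modified wave equation.

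\subsection{Multi-Time Evolution Laws}

The prototype of a multi-time law is the system of Dirac, Fock, and Podolsky \cite{DFP},
\be\label{DFP}
\gamma_k^\mu\bigl(i\partial_{k\mu}-e_kA_\mu(x_k)\bigr)\Phi=m_k\Phi,\qquad k=1,\ldots,M.
\ee
Here $A$ is the free quantized vector potential, and the values of $\Phi$ are photon states. As there are $M$ equations for one function, the system is overdetermined. It is called \emph{consistent} if a dense set of initial data nevertheless has unique solutions. Formally, \eqref{DFP} is consistent because fields at spacelike separation commute. But $A(x)$ is not an operator. A proof has to give a meaning to the equations and show that the commutation survives.

\subsection{Model and Goals}

We replace $\gamma^\mu$ by a unit timelike vector $u^\mu$ that is a further argument of the wave function, in place of the spinor index. We replace the mass by a Lorentz invariant integral operator in $u$. The charges can then accelerate, recoil, and radiate. The Maxwell field and the minimal coupling remain as they are.

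Theorem~\ref{thm:1} asserts that the renormalized equations, given in \eqref{multi} below, are consistent. They define a unitary, local, Poincar\'e covariant evolution between Cauchy surfaces, in Hilbert spaces with positive definite scalar product. Theorem~\ref{thm:2} asserts that this evolution is the limit $\delta\to0$ of the usual Hamiltonian dynamics of smeared charges, with two explicit counterterms and with the charges $e_k$ held fixed. Theorem~\ref{thm:3} exhibits an effect of the radiation field on the Born distribution of the charges.

We do not treat the Dirac case \eqref{DFP} itself. As in \eqref{DFP} and in \cite{LNT}, there is no pair creation and no positivity of the energy. Our matter equation has one further unphysical feature, namely solutions with spacelike 4-momentum (Remark~\ref{rem:spectrum}).

\subsection{Motivation}

The reason for this choice of model is as follows. The velocity operator of a Dirac particle has eigenvalues $\pm1$. Its propagator is thus singular on the whole light cone, where the photon two-point function is singular too. Our charges instead travel along broken timelike lines. For given lines, the field equation is solved by a coherent state, and after a self-energy subtraction the only UV divergence sits at the kinks. It is logarithmic and is removed by one factor per kink.

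What remains is to sum over all lines. For each direction in which a photon can be emitted, the kinks behave like a one-dimensional gas with logarithmic interaction. We prove a stability estimate for this gas that is uniform in the cut-off. The estimate deteriorates for fast particles, but time dilation makes kinks of fast particles rare enough to compensate.

\subsection{Comparison to Prior Works}

The closest consistency proofs are those of \cite{LNT} and of Deckert and Nickel \cite{DN19}, who treat \eqref{DFP} with a scalar field. Both keep a cut-off. Without cut-off, there are models in 1+1 dimensions, with contact interaction \cite{Lie15} or with creation of a bounded number of particles through interior-boundary conditions \cite{LN20}. Such conditions are not available for the free Dirac operator and a point source in three space dimensions \cite{HT22}. In 1+3 dimensions there are also integral equations for a fixed particle number \cite{LNo19} and a non-rigorous multi-time version of QED \cite{LT24}. To our knowledge, no interacting multi-time system with particle creation in 1+3 dimensions has previously been shown to be consistent without a cut-off.

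Several of our ingredients are known. The substitution $\gamma^\mu\to u^\mu$ with constant $u$ is due to Bloch and Nordsieck \cite{BN37}; see \cite{MS16} for a rigorous infrared model with Coulomb interaction. We use the coherent photon sectors of Kibble \cite{Kib68} and of Kulish and Faddeev \cite{KF70}. The multiplicative renormalization of a kink is that of a cusp in a Wilson line \cite{Pol80,KR87}. Dressing transformations have been used to remove cut-offs in models without Lorentz invariance \cite{Nel64,Gro73,FHV26}. The expansion resembles that of the sine-Gordon model \cite{Fro76,BR18}, and bounding a logarithmic gas by nearest-neighbor distances is the method of \cite{GP77,JSW20}. The new parts are the covariant equations \eqref{multi}, the estimates for kinks in space-time (Lemmas~\ref{lem:gas} and \ref{lem:sum}), and the theorems that follow from them.

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:lemmaproofs} contains the proofs of the lemmas, Section~\ref{sec:multiproofs} that of Theorem~\ref{thm:1}, and Section~\ref{sec:singleproofs} those of Theorems~\ref{thm:2} and \ref{thm:3}. Section~\ref{sec:concl} lists open questions.

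\section{The Physical Model}\label{sec:model}

We use Heaviside units with $\hbar=c=1$. A dot between 4-vectors is the Minkowski product of signature $(+,-,-,-)$, and bold letters are 3-vectors. Let $\HHH=\{u:u\cdot u=1,\ u^0>0\}$, with the invariant measure $du=d^3\bu/u^0$, and write $\bv=\bu/u^0$.

\subsection{Original, UV Divergent Equations}

A free particle obeys
\be\label{free}
i\,u\cdot\partial\,\psi(x,u)=\int_\HHH du'\,\kappa(u\cdot u')\,\psi(x,u').
\ee
For real $\kappa$, the future-directed current $\int du\,u^\mu|\psi|^2$ is conserved. A \emph{configuration} is a list $q=(x_1,u_1,\ldots,x_M,u_M)$. In an integral over $u'$ belonging to particle $k$, we write $q'$ for $q$ with $u_k$ replaced by $u'$. The formal equations of the model are
\be\label{formal}
u_k\cdot\bigl(i\partial_k-e_kA(x_k)\bigr)\Phi(q)=\int du'\,\kappa_k(u_k\cdot u')\,\Phi(q'),\qquad k=1,\ldots,M.
\ee
Throughout, the $\kappa_k$ are real and continuous and vanish at arguments above $\cosh\chi_*$, so that $\chi_*$ is the largest rapidity of a single velocity change. We assume that
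\be\label{small}
\eta:=\max_k\eta_k(\chi_*)<\frac14,\qquad\text{where}\quad \eta_k(\chi):=\frac{e_k^2}{4\pi^2}\,(\chi\coth\chi-1).
\ee
For $e_k^2/4\pi=1/137$, this allows $\chi_*=108$. Arbitrary charges are allowed if $\chi_*$ is small. There is no condition on $M$ or on the size of the $\kappa_k$.

We write photon momenta as $p=\omega n$ with $n=(1,\bn)$ and $|\bn|=1$. The invariant measure on the forward cone is
\be
dp=\frac{d^3\bp}{2\omega(2\pi)^3}=\frac{\omega\,d\omega\,dn}{4\pi^2},
\ee
where $dn$ is the uniform probability measure. A $\CCC^4$-valued function $f$ on the cone is \emph{transversal} if $p\cdot f=0$. Then $|f|^2:=-\bar f\cdot f$ is non-negative, since it is the squared length of the spatial part $\boldsymbol f^\perp$ orthogonal to $\bn$. We set
\be\label{sigma}
\|f\|^2=\int dp\,|f|^2,\qquad \sigma(f,f')=-\int dp\,\Im(\bar f\cdot f'),
\ee
and use $\sigma$ also for functions that are not transversal.

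The \emph{cloud} of particle $k$ and the cloud of a configuration are
\be
c_k(x,u)(p)=-e_k\,\frac{u}{p\cdot u}\,e^{ip\cdot x},\qquad c(q)=\sum_k c_k(x_k,u_k).
\ee
A \emph{kink function} at $z$ is a difference $f=c_k(z,u)-c_k(z,u')$ with $u\cdot u'=\cosh\chi$ and $0\le\chi\le\chi_*$. It is transversal and has the form $f=\omega^{-1}\lambda(n)e^{i\omega n\cdot z}$ with real $\lambda$, where
\be
|\lambda|^2=e_k^2\Bigl(\frac{2\,u\cdot u'}{(n\cdot u)(n\cdot u')}-\frac1{(n\cdot u)^2}-\frac1{(n\cdot u')^2}\Bigr).
\ee
The $dn$-integral of a function homogeneous of degree $-2$ is Lorentz invariant, so each term can be integrated in a rest frame. Also, $n\cdot u\ge 1/(2u^0)$ and $u'^0\le e^{\chi_*}u^0$. Hence
\be\label{lambda}
\frac1{8\pi^2}\int dn\,|\lambda|^2=\eta_k(\chi)\le\eta,\qquad |\lambda|^2\le C\,(u^0)^2.
\ee
Thus $\|f\|^2$ diverges logarithmically at both ends of the frequency range.

\subsection{Single-Time Formulation With Cut-Off}\label{sec:single}

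A \emph{cut-off} is a function $\rho_\delta(p)=\rho(\delta p)$ with $0<\delta\le1$. Its \emph{shape} $\rho:\RRR^4\to[-1,1]$ is smooth, has $\rho(0)=1$, and decays rapidly on the cone together with its gradient. The class of shapes is Lorentz invariant. The variation of $\omega\mapsto\rho_\delta(\omega n)$ is bounded uniformly in $\delta$ and $n$. With a kink function we associate the factor
\be\label{Z}
Z_{k,\delta}(u,u')=\exp\Bigl(\frac12\int_{p\cdot(u+u')>1}dp\;\rho_\delta^2\,|f|^2\Bigr),
\ee
which diverges like $\delta^{-\eta_k(\chi)}$. The number 1 in \eqref{Z} is a renormalization scale.

For the Hamiltonian, let $\varphi\in C_c^\infty(\RRR^3)$ be even and non-negative with integral 1. Put $\varphi_\delta=\delta^{-3}\varphi(\cdot/\delta)$ and $\rho(p)=\int\varphi(\bx)e^{-i\bp\cdot\bx}d^3\bx$. Let $\sF_0$ be the Fock space of transverse photons, $H_f$ the field energy, and $\bA_\delta=\varphi_\delta*\bA$ the smeared Coulomb gauge potential. On the square-integrable $\sF_0$-valued functions with measure $\prod_k u_k^0\,d^3\bx_k\,du_k$, set
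\be\label{Hdelta}
H_\delta=H_f+\sum_k\Bigl[\bv_k\cdot\bigl(-i\nabla_k-e_k\bA_\delta(\bx_k)\bigr)+J_{k,\delta}+E_{k,\delta}\Bigr]+V^C_\delta.
\ee
Here $V_\delta^C=\sum_{k<l}e_ke_l\,(\varphi_\delta*\varphi_\delta*\frac1{4\pi|\cdot|})(\bx_k-\bx_l)$ is the Coulomb energy, and
\be
(J_{k,\delta}\psi)(q)=\frac1{u_k^0}\int du'\,Z_{k,\delta}(u_k,u')\,\kappa_k(u_k\cdot u')\,\psi(q'),\qquad
E_{k,\delta}=e_k^2\int dp\,\frac{\rho_\delta^2\,|\bv_k^\perp|^2}{\omega-\bp\cdot\bv_k}.
\ee
The two counterterms are the factor $Z_{k,\delta}$ and the self-energy $E_{k,\delta}$.

By \eqref{lambda}, $Z_{k,\delta}(u,u')\le C_\delta(u^0)^\eta$, so $J_{k,\delta}$ is bounded by the Schur test. The operators $E_{k,\delta}$ and $V^C_\delta$ are bounded too. The remaining terms describe a field with classical sources moving on straight lines. Their propagator is a translation times a Weyl operator and a phase (Section~\ref{sec:dress}), and this fixes the self-adjoint realization of $H_\delta$ that we use.

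\subsection{Multi-Time Formulation Without Cut-Off}

\subsubsection{Admissible Configurations}

Let $\sS$ be the set of configurations in which the $x_k$ are pairwise spacelike and the straight lines $x_k+\RRR u_k$ are pairwise disjoint. No minimal distance is required.

By a \emph{Cauchy surface} we mean a graph $\Sigma=\{x^0=h(\bx)\}$ with Lipschitz constant less than 1. This class is Poincar\'e invariant. We give $\Sigma\times\HHH$ the flux measure
\be\label{flux}
(u^0-\bu\cdot\nabla h)\,d^3\bx\,du.
\ee
In terms of the point $\boldsymbol a=\bx-\bv h(\bx)$ at which the straight line through $(x,u)$ crosses $x^0=0$, this is $u^0d^3\boldsymbol a\,du$. So it is preserved by transport along straight lines from one surface to another. Almost every point of $(\Sigma\times\HHH)^M$ lies in $\sS$.

A \emph{sweep} is a family of Cauchy surfaces $\Sigma_s=\{x^0=h_s(\bx)\}$, $0\le s\le1$, such that $h_s(\bx)$ is Lipschitz in $(s,\bx)$, has a common Lipschitz constant less than 1 in $\bx$, and is monotone in $s$ for each $\bx$. The direction of monotonicity may depend on $\bx$. If $h'-h$ is bounded, then linear interpolation is a sweep from $h$ to $h'$.

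The point where a timelike curve meets $\Sigma_s$ moves monotonically. Indeed, once it is strictly in the future of $\Sigma_0$, the function $s\mapsto h_s$ is non-decreasing at its location, so it lies on or below all later surfaces; the same argument applies to the past. Its coordinates are Lipschitz in $s$, uniformly in the curve. For almost every $s$ and almost every straight line, its proper time changes at the rate
\be\label{taudot}
\dot\tau=\frac{\partial_sh_s(\bx)}{u^0-\bu\cdot\nabla h_s(\bx)},\qquad |\dot\tau|\le \frac C{u^0}.
\ee

\subsubsection{Admissible Wave Functions}

Let $\sV$ be the real vector space of transversal $f$ such that $\int_{\omega>1}dp\,|f|^2<\infty$ and the components of $f-\nu$ are bounded on bounded sets, for some real continuous $\nu$ homogeneous of degree $-1$. We call $\nu$ the \emph{soft part} of $f$. Since soft parts are real, $\sigma$ is finite on $\sV$. The kernel
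\be\label{overlap}
\langle f|f'\rangle=\exp\bigl(i\sigma(f,f')-\tfrac12\|f-f'\|^2\bigr),\qquad e^{-\infty}:=0,
\ee
is positive semidefinite, being the limit as $\varepsilon\to0$ of the overlaps of the coherent states of $f1_{\omega>\varepsilon}$ and $f'1_{\omega>\varepsilon}$ in Fock space. It defines a Hilbert space spanned by unit vectors $|f\rangle$, with unitary Weyl operators
\be\label{Weyl}
W(f)|f'\rangle=e^{-i\sigma(f,f')}|f+f'\rangle,\qquad W(f)W(f')=e^{-i\sigma(f,f')}W(f+f').
\ee
The vectors with soft part $\nu$ span a subspace $\sF_\nu$. For $\nu=0$ this is the Fock space, on which $W(f)=e^{a^\dagger(f)-a(f)}$. In general $\sF_\nu=W(\nu1_{\omega\le1})\sF_0$, and we use this identification to define measurability.

Fix $w\in\HHH$ and put
\be
\nu_q=-\sum_ke_k\Bigl(\frac{u_k}{p\cdot u_k}-\frac{w}{p\cdot w}\Bigr).
\ee
The vector $w$ labels the infrared sector and drops out if $\sum_k e_k=0$. A \emph{multi-time wave function} is a measurable function on $\sS$ with $\Phi(q)\in\sF_{\nu_q}$. We write $\sH_\Sigma$ for the Hilbert space of such functions on $(\Sigma\times\HHH)^M$ that are square-integrable with respect to \eqref{flux}. It is separable.

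A proper orthochronous Poincar\'e transformation $g=(a,\Lambda)$ acts by
\be
(gf)(p)=e^{ip\cdot a}\Lambda f(\Lambda^{-1}p),\qquad g|f\rangle=|gf\rangle,\qquad (g\Phi)(gq)=g\bigl(\Phi(q)\bigr).
\ee
It maps $\sH_\Sigma$ with label $w$ unitarily onto $\sH_{g\Sigma}$ with label $\Lambda w$.

\subsubsection{Multi-Time Equations}

For two clouds, the integral \eqref{sigma} converges only conditionally. By Lemma~\ref{lem:S} below, its value is
\begin{gather}
\sigma\bigl(c_k(x,u),c_l(x',u')\bigr):=e_ke_l\,S(x-x';u,u'),\label{sigmacloud}\\
S(z;u,u')=\frac1{8\pi}\int dn\,\frac{u\cdot u'}{(n\cdot u)(n\cdot u')}\,\sgn(n\cdot z),\notag
\end{gather}
with $\sgn0=0$. We extend this bilinearly. Let $|z|_u=\sqrt{(u\cdot z)^2-z\cdot z}$ be the spatial length of $z$ in the rest frame of $u$, and define
\begin{align}
V_k(q)&=\sum_{l\ne k}\frac{e_ke_l\;u_k\cdot u_l}{8\pi\,|x_k-x_l|_{u_l}},\label{V}\\
(K_k^\delta\Phi)(q)&=\int du'\,\kappa_k(u_k\cdot u')\,Z_{k,\delta}(u_k,u')\,e^{i\sigma(c(q),c(q'))}\,W\bigl(\rho_\delta\,(c(q)-c(q'))\bigr)\,\Phi(q').\label{K}
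\end{align}
The renormalized multi-time equations are
\be\label{multi}
i\,u_k\cdot\partial_k\Phi=V_k\Phi+\lim_{\delta\to0}K_k^\delta\Phi,\qquad k=1,\ldots,M.
\ee
Formally, they arise from \eqref{formal} by multiplying $\Phi(q)$ by $W(c(q))$, dropping the self-energy, and inserting $Z_{k,\delta}$. The Weyl operator in \eqref{K} creates and annihilates photons.

The limit in \eqref{multi} is to be taken after integration in time. To formulate this, consider a sweep. Let $T_s:\sH_{\Sigma_0}\to\sH_{\Sigma_s}$ transport a function along straight lines and multiply it by $\exp(-i\sum_k\int_0^sV_k\dot\tau_k\,ds')$. This operator is unitary. Put
\be
B_s^\delta=T_s^{-1}\Bigl(\sum_k\dot\tau_kK_k^\delta\Bigr)T_s.
\ee
For fixed $\delta$, these operators are uniformly bounded, by \eqref{taudot} and the Schur test. They are self-adjoint, because the kernel in \eqref{K} is Hermitian and $\dot\tau$ times the measure \eqref{flux} equals $\partial_sh_s\,d^3\bx\,du$. So there are unitary \emph{cut-off propagators} $U_s^\delta:\sH_{\Sigma_0}\to\sH_{\Sigma_s}$ with
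\be\label{Udelta}
T_s^{-1}U^\delta_s=1-i\int_0^sB_r^\delta\,T_r^{-1}U_r^\delta\,dr.
\ee

\begin{definition}\label{def:sol}
A multi-time wave function $\Phi$ is a \emph{solution} of \eqref{multi} with initial datum $\Psi\in\sH_\Sigma$ if the following holds for every sweep with $\Sigma_0=\Sigma$ and every shape $\rho$. The curve $\tilde\Psi_s=T_s^{-1}(\Phi|_{\Sigma_s})$ is continuous in $\sH_\Sigma$, starts at $\Psi$, and satisfies
\be\label{R}
R_s^\delta:=\tilde\Psi_s-\Psi+i\int_0^sB^\delta_r\tilde\Psi_r\,dr\;\longrightarrow\;0\qquad(\delta\to0)
\ee
in the H\"older space $C^{1/2}([0,1],\sH_\Sigma)$.
\end{definition}

Condition \eqref{R} is the integrated sum of the equations \eqref{multi} with weights $\dot\tau_k$. Every configuration is reached by many sweeps, which advance the $M$ times in different orders. Consistency means that one function satisfies all of these conditions.

\section{Results}\label{sec:results}

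\subsection{Admissible Initial Data}

\begin{definition}
Let $\sD_\Sigma$ be the linear span of the functions $\Psi(q)=\psi(q)\,|b_q\rangle$ with the following properties. The scalar function $\psi$ is bounded and measurable, with compact support in $(\Sigma\times\HHH)^M$. The functions $b_q\in\sV$ depend measurably on $q$, have soft part $\nu_q$, and vanish for $\omega>\Omega$, where $\Omega\ge1$ does not depend on $q$.
\end{definition}

Coherent states are total, so $\sD_\Sigma$ is dense in $\sH_\Sigma$. Also, $g\sD_\Sigma=\sD_{g\Sigma}$.

\subsection{Theorem About Multi-Time Evolution}

To state Maxwell's equations, let $b$ be transversal, bounded, and rapidly decreasing. Then $A_b(x)=2\Re\int dp\,b(p)e^{-ip\cdot x}$ is a classical free potential. Define a self-adjoint operator $\phi_\Sigma(b)$ in $\sH_\Sigma$ by
\be\label{field}
\bigl(e^{i\varepsilon\phi_\Sigma(b)}\Psi\bigr)(q)=e^{-2i\varepsilon\sigma(c(q),b)}\,W(\varepsilon b)\,\Psi(q),\qquad\varepsilon\in\RRR.
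\ee
This is the total electromagnetic field on $\Sigma$, including the clouds, paired with the Cauchy data of $A_b$.

\begin{theorem}\label{thm:1}
Assume \eqref{small}. For every Cauchy surface $\Sigma$ and every $\Psi\in\sD_\Sigma$, formula \eqref{Phi} below defines a solution $\Phi$ of \eqref{multi} with initial datum $\Psi$. Every other solution agrees with it almost everywhere on each Cauchy surface. Moreover:
\begin{enumerate}
\item \emph{Unitarity.} The map $\Psi\mapsto\Phi|_{\Sigma'}$ extends to a unitary operator $U_\Sigma^{\Sigma'}:\sH_\Sigma\to\sH_{\Sigma'}$, and $U_{\Sigma'}^{\Sigma''}U_\Sigma^{\Sigma'}=U_\Sigma^{\Sigma''}$. For every sweep and every shape, $U_s^\delta\to U_{\Sigma_0}^{\Sigma_s}$ strongly.

\item \emph{Each equation holds separately, everywhere on $\sS$.} Let $q_\tau$ be $q$ with $x_k$ replaced by $x_k+\tau u_k$, and suppose that $q_\tau\in\sS$ for $\tau$ between $0$ and $\tau_1$. With $\theta(\tau)=\int_0^\tau V_k(q_{\tau'})\,d\tau'$,
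\be\label{separate}
e^{i\theta(\tau_1)}\Phi(q_{\tau_1})=\Phi(q)-i\lim_{\delta\to0}\int_0^{\tau_1}e^{i\theta(\tau)}(K_k^\delta\Phi)(q_\tau)\,d\tau.
\ee

\item \emph{Poincar\'e covariance.} $gU_\Sigma^{\Sigma'}=U_{g\Sigma}^{g\Sigma'}g$. If $\sum_ke_k=0$, then $\pi(g)=U_{g\Sigma}^\Sigma\,g$ is a strongly continuous unitary representation of the proper orthochronous Poincar\'e group on $\sH_\Sigma$. For any total charge, it is such a representation of the translations.

\item \emph{Locality.} $\Phi(q)=0$ unless each $x_k$ lies in the causal future or past of the set of positions of particle $k$ in the support of $\Psi$. Furthermore, $U_\Sigma^{\Sigma'}$ intertwines multiplication by any bounded function of $(x_k,u_k)$ that vanishes for $x_k\notin\Sigma\cap\Sigma'$.

\item \emph{Maxwell's equations.} Along every sweep, with $U_s=U_{\Sigma_0}^{\Sigma_s}$,
\be\label{Maxwell}
U_1^{-1}\phi_{\Sigma_1}(b)\,U_1=\phi_{\Sigma_0}(b)+\int_0^1U_s^{-1}\Bigl(\sum_ke_k\,\dot\tau_k\,u_k\cdot A_b(x_k)\Bigr)U_s\,ds.
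\ee
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item {\it The source.} The last term of \eqref{Maxwell} is the integral of $j\cdot A_b$ over the swept region, where $j$ is the current of the point charges in the Heisenberg picture. So \eqref{Maxwell} is the weak form of $\partial_\mu F^{\mu\nu}=j^\nu$. It also shows that the field is local: $\phi_\Sigma(b)$ is unaffected by a deformation of $\Sigma$ through a region where $A_b=0$.

\item {\it Photon times.} The $N$-photon components of $W(-\nu_q1_{\omega\le1})\Phi(q)$ are functions of $N$ momenta on the cone. A Fourier transformation gives each photon its own space-time point, with the free Maxwell equation in that variable. This corresponds to the free equations for the bosons in \cite{LNT}.

\item {\it Charged systems.} If $\sum_k e_k\ne0$, then boosts map solutions to solutions but change the label $w$. This is the known behavior of charged sectors in QED \cite{FMS79}. The equations themselves do not contain $w$.

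\item\label{rem:spectrum} {\it Content of the free equation.} At spatial momentum $\bP$, the Hamiltonian of \eqref{free} is $\bv\cdot\bP$ plus a compact operator. Its non-zero eigenvalues at $\bP=0$ are masses of finite multiplicity. Its essential spectrum $[-|\bP|,|\bP|]$ belongs to non-timelike 4-momenta. Majorana's infinite-component equation \cite{Maj32} has both features as well. By part 4, the spacelike momenta do not cause superluminal propagation.
\end{enumerate}

\subsection{Theorems About Single-Time Evolution}

In this subsection $\Sigma=\{x^0=0\}$ and $w=(1,\boldsymbol0)$. Let $g_t$ be the time translation by $t$. By Theorem~\ref{thm:1}, there is a self-adjoint operator $H$ in $\sH_\Sigma$ with $e^{-itH}=g_t^{-1}U_\Sigma^{g_t\Sigma}$. For the cut-off of Section~\ref{sec:single}, put
\be\label{D}
o(q)=\sum_kc_k(x_k,w),\qquad D_\delta(q)=e^{i\sigma(\rho_\delta c(q),\,\rho_\delta o(q))}\,W\bigl(\rho_\delta\,(c(q)-o(q))\bigr).
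\ee
Multiplication by $D_\delta(q)$ is a unitary map $D_\delta$ from the Hilbert space of $H_\delta$ onto $\sH_\Sigma$. It does not change the distribution of the positions and velocities.

\begin{theorem}[Removal of the cut-off]\label{thm:2}
Assume \eqref{small}. For every $\varphi$ and every $t\in\RRR$, $D_\delta\,e^{-itH_\delta}D_\delta^{-1}\to e^{-itH}$ strongly as $\delta\to0$.
\end{theorem}

If all charges vanish, then velocities are changed by a bounded operator. The probability of reaching an initially empty set of velocities is then $O(t^2)$, whatever the $\kappa_k$ and the initial state are. The interacting model behaves differently.

\begin{theorem}[The limit is not free]\label{thm:3}
Assume \eqref{small}, $e_1\neq0$, and $\kappa_1\not\equiv0$. There are a set $O\subset\HHH$, a state $\Psi\in\sD_\Sigma$ vanishing for $u_1\in O$, and constants $C,\zeta_0>0$ such that, for small $t>0$,
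\be
\bigl\|1_{\{u_1\in O\}}\,e^{-itH}\Psi\bigr\|^2\ge C^{-1}\,t^{2-\zeta_0}.
\ee
\end{theorem}

\subsection{Lemmas About Histories}

\begin{lemma}[Phases of clouds]\label{lem:S}
For any two shapes,
\[
\sigma\bigl(\rho_\delta c_k(x,u),\rho'_{\delta'}c_l(x',u')\bigr)\to e_ke_l\,S(x-x';u,u')\qquad(\delta,\delta'\to0).
\]
The function $S$ is Lorentz invariant, and continuous for $z\ne0$. On every line of direction $u$ that misses the origin, it is locally Lipschitz, with
\be\label{dS}
u\cdot\partial\,S(z;u,u')=\frac{u\cdot u'}{8\pi|z|_{u'}}\ \text{ for spacelike }z,\qquad u\cdot\partial\, S=0\ \text{ for timelike }z.
\ee
\end{lemma}

Fix a Cauchy surface $\Sigma$. A \emph{broken line} with end point $(x,u)$ is built from its end. Follow the straight line with velocity $u^{(0)}=u$ from $x$ toward $\Sigma$. At a time $t_1$ before reaching $\Sigma$, switch to a velocity $u^{(1)}$, and continue in this way. After $N\ge0$ such \emph{kinks}, follow the last line to $\Sigma$, where the broken line has its \emph{starting point}. We give the broken lines with $N$ kinks the complex measure
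\be\label{mu}
\prod_{j=1}^N(\mp i)\,\kappa_k\bigl(u^{(j-1)}\cdot u^{(j)}\bigr)\,\frac{dt_j}{(u^{(j-1)})^0}\,du^{(j)},
\ee
with the upper sign if $x$ lies in the future of $\Sigma$ and the lower sign if it lies in the past. A \emph{history} $\gamma=(\gamma_1,\ldots,\gamma_M)$ ending at $q\in\sS$ consists of one broken line per particle. We write $\mu_q$ for the product measure and $q_\gamma$ for the starting configuration.

A \emph{schedule} for $\gamma$ is a monotone Lipschitz parametrization $s\mapsto x_k(s)$, $0\le s\le 1$, of all lines from start to end, such that the $x_k(s)$ are pairwise spacelike for each $s$. It includes a parameter value $s_j$ at which each kink is executed, and an order for kinks with equal values. We number the kinks in the order of execution. Let $q_j^-$ and $q_j^+$ be the configurations just before and after the $j$-th kink, and let $f_j=c(q_j^+)-c(q_j^-)$ be its kink function. Define
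\be\label{Theta}
\Theta=\sum_k\int_0^1V_k\,\dot\tau_k\,ds-\sum_j\sigma\bigl(c(q_j^+),c(q_j^-)\bigr)+\sum_{j'<j}\sigma(f_j,f_{j'}).
\ee
The next lemma takes the place of the commutator condition for multi-time equations.

\begin{lemma}[Independence of the schedule]\label{lem:Theta}
Let $q\in\sS$. Every history ending at $q$ has a schedule. For $\mu_q$-almost every history, the $M$ lines are pairwise disjoint. In that case $\Theta=\Theta(\gamma)$ does not depend on the schedule.
\end{lemma}

With $Z_j$ the factor \eqref{Z} of the $j$-th kink, the solution will be
\be\label{Phi}
\Phi(q)=\lim_{\delta\to0}\Phi^\delta(q),\qquad
\Phi^\delta(q)=\int\mu_q(d\gamma)\,e^{-i\Theta(\gamma)}\Bigl(\prod_jZ_j\Bigr)W\Bigl(\sum_j\rho_\delta f_j\Bigr)\Psi(q_\gamma).
\ee
Two estimates give its convergence. In both, each kink may carry its own cut-off $\rho_j$, with shape from a fixed finite set, and $Z_j$ is formed with $\rho_j$. \emph{Removing the cut-offs} means letting all their lengths $\delta$ tend to 0, at arbitrary relative rates.

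\begin{lemma}[Stability of the gas of kinks]\label{lem:gas}
Let $f_1,\ldots,f_N$ be kink functions at points $z_j$ with distinct times and with velocities $u_j,u_j'$. Let $b\in\sV$ vanish for $\omega>\Omega$, and suppose that the soft parts of $b$ and the $\rho_jf_j$ add up to zero. Put $d_j=\min\{1,|z_j^0-z_{j'}^0|:j'\ne j\}$. Then
\be\label{gas}
\cA:=\Bigl(\prod_jZ_j\Bigr)\exp\Bigl(-\frac12\Bigl\|b+\sum_j\rho_jf_j\Bigr\|^2\Bigr)\le C^N\prod_{j=1}^N\Bigl(\frac{N^2(u_j^0)^3}{d_j}\Bigr)^{\eta},
\ee
where $C$ depends only on $\Omega$, the shapes, the charges, and $\chi_*$. When the cut-offs are removed, $\cA$ converges to a limit that does not depend on their shapes.
\end{lemma}

By \eqref{small}, we can fix a number $\beta$ with $\frac12<\beta<1-2\eta$.

\begin{lemma}[Sum over histories]\label{lem:sum}
Let $b_q$ be as in the definition of $\sD_\Sigma$, and let $a(\gamma)$ be measurable with $|a|\le1$. Assign the cut-offs to the kinks by any measurable rule, and put
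\be\label{Xi}
\Xi_N(q)=\int_{N\text{ kinks}}\mu_q(d\gamma)\,a(\gamma)\Bigl(\prod_jZ_j\Bigr)\Bigl|\,b_{q_\gamma}+\sum_j\rho_jf_j\Bigr\rangle.
\ee
\begin{enumerate}
\item[(a)] Let $\ell\ge0$ and $0<\varepsilon\le1$. Suppose that $a(\gamma)=0$ unless at least $\ell$ kink times lie within $\varepsilon$ of $\{x_1^0,\ldots,x_M^0\}$. Then
\be\label{Xibound}
\|\Xi_N(q)\|\le C^{N+1}N^{-N/4}\,\varepsilon^{\ell\beta},
\ee
uniformly in the cut-offs and in all $q\in\sS$ whose positions lie in a bounded set.
\item[(b)] Let $a$ depend on the cut-offs and converge almost everywhere when they are removed. Then $\sum_N\Xi_N(q)$ converges in norm. The limit depends only on the $b_q$ and the limit of $a$.
\item[(c)] Suppose that $a(\gamma)=0$ unless $q_\gamma$ lies in a fixed compact set. Then (a) and (b) also hold in the norm of $\sH_{\Sigma'}$, for every Cauchy surface $\Sigma'$, with constants that are uniform along a sweep.
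\end{enumerate}
\end{lemma}

\section{Proofs: Histories}\label{sec:lemmaproofs}

We will use that, for fixed $z$, the variable $n\cdot z$ is uniformly distributed on $[z^0-|\bz|,z^0+|\bz|]$ under $dn$. One consequence is
\be\label{uniform}
\int dn\;1\bigl\{|n\cdot z|<\varepsilon|z^0|\bigr\}\le2\varepsilon.
\ee
Indeed, for $\varepsilon<\frac12$ the set is empty unless $|\bz|\ge|z^0|/2$, and its measure is at most $\varepsilon|z^0|/|\bz|$.

\subsection{Phases}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
With $z=x-x'$, the left-hand side equals
\be
\frac{e_ke_l}{4\pi^2}\int dn\,\frac{u\cdot u'}{(n\cdot u)(n\cdot u')}\int_0^\infty\frac{d\omega}{\omega}\,\rho_\delta\rho'_{\delta'}\sin(\omega\,n\cdot z).
\ee
The inner integral is $-\int\mathrm{Si}(\omega\,n\cdot z)\,d(\rho_\delta\rho'_{\delta'})$, where $\mathrm{Si}$ is the sine integral. The measure $-d(\rho_\delta\rho'_{\delta'})$ has total mass 1 and bounded total variation, and its variation on any bounded interval tends to 0. So the inner integral is bounded and tends to $\frac\pi2\sgn(n\cdot z)$. This gives the limit.

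Lorentz invariance holds because the integrand of $S$ is homogeneous of degree $-2$. Continuity follows by dominated convergence. In the rest frame of $u'$, we have, as distributions in $z$,
\be
u\cdot\partial S=\frac{u\cdot u'}{4\pi}\int dn\,\delta(n\cdot z)=\frac{u\cdot u'}{8\pi|\bz|}\,1_{\{|z^0|<|\bz|\}}.
\ee
The right-hand side is locally bounded for $z\ne0$ and continuous off the light cone. Since $S$ is continuous for $z\neq0$, the assertion follows on every line of direction $u$ that misses the origin.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
Finitely many pairwise spacelike points lie on a Cauchy surface, by Lipschitz extension. After truncating its function $h'$ to $\max(h-L,\min(h',h+L))$ with large $L$, we can reach it from $\Sigma$ by a sweep. The intersections of the lines with the surfaces of this sweep give a schedule.

Let $X$ be a finite union of straight lines or segments. A line through a point outside $X$ misses $X$ for almost every velocity. By induction over the kinks, starting from the end, almost every broken line ending at $(x,u)$ misses $X$ if $x+\RRR u$ does. Apply this first to $\gamma_l$ with $X=x_k+\RRR u_k$, and then to $\gamma_k$ with $X=\gamma_l$. This proves disjointness.

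Now fix a schedule. Let $c_k(s)$ be the current cloud of particle $k$, and let $F_k(s)$ be the sum of its kink functions executed so far. Put $G_k=c_k-F_k$. The function $G_k$ does not change when a kink is executed, so it is determined by the point $x_k(s)\in\gamma_k$. Write $\sigma(\dot c_k,\cdot)$ for the derivative of $\sigma(c_k,\cdot)$ due to the motion of $x_k$. By \eqref{dS}, $V_k\dot\tau_k=\sum_{l\ne k}\sigma(\dot c_k,c_l)$. Also, $\sigma(c(q_j^+),c(q_j^-))=\sigma(f_j,c(q_j^-))$. Hence
\be
\Theta=\sum_{k\ne l}\int_0^1\sigma(\dot c_k,c_l)\,ds-\sum_j\sum_l\sigma\bigl(f_j,G_l(s_j)\bigr).
\ee
Let $k(j)$ be the particle to which kink $j$ belongs. For $l\ne k(j)$, the line $\gamma_l$ avoids that kink, so Lemma~\ref{lem:S} gives
\be
\sigma\bigl(f_j,G_l(s_j)\bigr)=\sigma\bigl(f_j,G_l(1)\bigr)+\int_{s_j}^1\sigma(\dot c_l,f_j)\,ds.
\ee
Summing over $j$, we obtain
\be\label{Theta2}
\Theta=\sum_{k\ne l}\Bigl[\int_0^1\sigma(\dot c_k,G_l)\,ds-\sigma\bigl(F_k(1),G_l(1)\bigr)\Bigr]-\sum_j\sigma\bigl(f_j,G_{k(j)}(s_j)\bigr).
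\ee
Only the integrals could depend on the schedule. Fix a point $x_k\in\gamma_k$ that is not a kink. The points of $\gamma_l$ spacelike to it form an interval. As $x_l$ runs through this interval, $u_k\cdot\partial_k\,\sigma(c_k,G_l)$ stays constant. Between kinks, this follows from \eqref{dS}, since $|x_k-x_l|_{u_l}$ is unchanged when $x_l$ moves along $u_l$. At a kink, it holds because $G_l$ does not jump. So each integral in \eqref{Theta2} is the proper time integral of a fixed function along $\gamma_k$.
\end{proof}

\subsection{Stability Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:gas}]
Write $f_j=\omega^{-1}\lambda_j e^{i\omega y_j}$ with $y_j=n\cdot z_j$, and put $\omega_j=1/(n\cdot(u_j+u'_j))$. Then $\log\cA=\frac1{8\pi^2}\int dn\,Q(n)$, where
\be\label{Q}
Q(n)=\int_0^\infty\frac{d\omega}\omega\Bigl[\sum_j|\lambda_j|^2\rho_j^2\,1_{\omega>\omega_j}-\Bigl|\omega b+\sum_j\lambda_j\rho_je^{i\omega y_j}\Bigr|^2\Bigr].
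\ee

\underline{Fixed direction.} For almost every $n$, the $y_j$ are distinct. Put
\be
r_j=\min\{1,|y_j-y_{j'}|:j'\ne j\},\qquad L_j=\Omega N/r_j.
\ee
Call $j$ \emph{active} at frequency $\omega$ if $\omega>L_j$. Let $X$ be the sum of the active terms inside the last modulus of \eqref{Q}, and let $Y$ be the rest. Both are transversal, so $|X+Y|^2\ge|X+Y|^2-|Y|^2$. The right-hand side consists of the diagonal terms with active $j$ and the cross terms with at least one active index. It contains no term with $b$, because $L_j\ge\Omega$.

The cross term $(j,j')$ is integrated over $\omega>L:=\min(L_j,L_{j'})$, and $L\,|y_j-y_{j'}|\ge N$. The cut-offs have uniformly bounded variation, so integration by parts gives
\be\label{ibp}
\Bigl|\int_L^\infty\frac{d\omega}\omega\,\rho_j\rho_{j'}\,e^{i\omega(y_j-y_{j'})}\Bigr|\le\frac{C}{L\,|y_j-y_{j'}|}\le\frac CN.
\ee
All cross terms together are thus at most $\frac CN(\sum_j|\lambda_j|)^2\le C\sum_j|\lambda_j|^2$. The diagonal term cancels the $j$-th counterterm in \eqref{Q} for $\omega>L_j$. Since $|\rho_j|\le1$ and $1/\omega_j\le Cu_j^0$, we conclude that
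\be\label{Qbound}
Q(n)\le\sum_j|\lambda_j|^2\Bigl(C+\log_+\frac{L_j}{\omega_j}\Bigr)\le\sum_j|\lambda_j|^2\Bigl(C+\log\frac{Nu_j^0}{d_j}+\log_+\frac{d_j}{r_j}\Bigr).
\ee

\underline{Average over directions.} By \eqref{lambda}, the measure $m_j=|\lambda_j|^2dn/8\pi^2$ has mass at most $\eta$ and density at most $C(u_j^0)^2$. By \eqref{uniform}, $m_j\{r_j<\varepsilon d_j\}\le CN(u_j^0)^2\varepsilon$ for $\varepsilon\le1$. Therefore
\be
\int\log_+\frac{d_j}{r_j}\,dm_j\le\int_0^\infty\min\bigl\{\eta,\,CN(u_j^0)^2e^{-y}\bigr\}\,dy\le C+\eta\log\bigl(N(u_j^0)^2\bigr).
\ee
Together with \eqref{Qbound}, this is \eqref{gas}.

\underline{Convergence.} Choose $\omega_0\ge\Omega$ larger than all values of the $\omega_j(n)$. Below $\omega_0$, the function $b+\sum_j\rho_jf_j$ is uniformly bounded because the soft parts cancel, and the $\omega_j$ are bounded away from 0. So dominated convergence applies there. Above $\omega_0$, the diagonal terms cancel exactly, and the contribution to $\log\cA$ is
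\be\label{hard}
\frac1{4\pi^2}\sum_{j<j'}\int dn\;\lambda_j\cdot\lambda_{j'}\int_{\omega_0}^\infty\frac{d\omega}\omega\,\rho_j\rho_{j'}\cos\bigl(\omega(y_j-y_{j'})\bigr).
\ee
The first inequality in \eqref{ibp} holds for every $L>0$. It shows that the inner integral converges to its value without cut-offs and is bounded by $C+\log_+|y_j-y_{j'}|^{-1}$. This bound is integrable by \eqref{uniform}.
\end{proof}

\subsection{Summation}

We need a standard bound on nearest-neighbor integrals (compare \cite{GP77,JSW20}). For a bounded interval $I$ and $0\le\alpha<\frac12$, with $d_j$ formed from $t_1,\ldots,t_N$ as in Lemma~\ref{lem:gas},
\be\label{nn}
\int_{I^N}\prod_jd_j^{-\alpha}\,dt_1\cdots dt_N\le C^NN^{\alpha N}.
\ee
To prove it, order the times. Then $d_j^{-\alpha}$ is at most 1 plus the $(-\alpha)$-th powers of the gaps adjacent to $t_j$. Multiplying out gives at most $3^N$ products of powers $-\alpha_i$ of the gaps, with $0\le\alpha_i\le2\alpha<1$ and $\sum_i\alpha_i\le\alpha N$. By Dirichlet's formula, each has integral
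\[
|I|^{N-\sum\alpha_i}\,\frac{\prod_i\Gamma(1-\alpha_i)}{\Gamma(N+1-\sum\alpha_i)}
\]
over the ordered simplex. Multiplying by $N!$ and using Stirling's formula gives \eqref{nn}.

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
(a) The case $N=0$ is trivial, so let $N\ge1$. The integrand of \eqref{Xi} takes values in $\sF_{\nu_q}$, and $\|\Xi_N(q)\|^2$ is a double integral over histories $\gamma,\gamma'$. For almost all pairs, the $2N$ kink times are distinct. The negative of a kink function is again a kink function. So by \eqref{overlap}, the integrand has modulus at most $\cA$, formed with these $2N$ kinks and $b=b_{q_\gamma}-b_{q_{\gamma'}}$.

We insert \eqref{gas}. Since $3\eta<1$ and the two values of $u^0$ at a kink are comparable, each factor $(u_j^0)^{3\eta}$ is absorbed by the factor $1/u^0$ in \eqref{mu}. The remaining bound depends only on the kink times, which lie in a bounded interval $I$. We extend the time integrals to $I$, keeping the order along each line. The velocity integrals then give $C^N$. Removing the order and summing over the numbers $N_k$ of kinks on the lines gives a factor $\sum\prod_k(1/N_k!)=M^N/N!$ for each history. Hence
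\be
\|\Xi_N(q)\|^2\le\frac{C^N}{N!^2}\,(2N)^{4\eta N}\int_X\prod_{j=1}^{2N}d_j^{-\eta}\,dt.
\ee
Here $X\subseteq I^{2N}$ is the set on which at least $2\ell$ times lie within $\varepsilon$ of some $x_k^0$, so $|X|\le C^N\varepsilon^{2\ell}$. We apply H\"older's inequality with exponents $1/\beta$ and $1/(1-\beta)$, and then \eqref{nn} with $\alpha=\eta/(1-\beta)<\frac12$. The integral is at most $C^N\varepsilon^{2\ell\beta}(2N)^{2\eta N}$. Thus $\|\Xi_N(q)\|\le C^NN^{-(1-3\eta)N}\varepsilon^{\ell\beta}$, and $1-3\eta>\frac14$.

(b) Take two choices of cut-offs and write the scalar product of the two vectors $\Xi_N(q)$ as a double integral. When all cut-offs are removed, its integrand converges almost everywhere to a limit that is independent of the choices. For the modulus of the overlap, this is Lemma~\ref{lem:gas}. For its phase, it follows from Lemma~\ref{lem:S} for the terms with two kink functions, and from dominated convergence for those with some $b_q$. Part (a) provides an integrable majorant. So all such scalar products have the same limit, and $\Xi_N(q)$ satisfies the Cauchy criterion. By \eqref{Xibound}, the sum over $N$ converges uniformly in the cut-offs.

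(c) On $\Sigma'$, the function $\Xi_N$ vanishes unless the positions lie in a fixed compact set and all $u_k^0\le Ce^{N\chi_*}$. This set has measure at most $C^{N+1}$. The claim follows from (a), (b), and dominated convergence.
\end{proof}

\section{Proofs: Multi-Time Evolution}\label{sec:multiproofs}

This section proves Theorem~\ref{thm:1}. By linearity, we may take $\Psi(q)=\psi(q)|b_q\rangle$ with $|\psi|\le1$. By \eqref{Weyl}, $\Phi^\delta(q)$ is a sum of terms \eqref{Xi} with
\[
a(\gamma)=\psi(q_\gamma)\exp\Bigl(-i\Theta(\gamma)-i\sum_j\sigma(\rho_\delta f_j,b_{q_\gamma})\Bigr).
\]
By Lemma~\ref{lem:sum}, the limit \eqref{Phi} exists at every $q\in\sS$ and in every $\sH_{\Sigma'}$, and it does not depend on the shape.

\subsection{Existence}\label{sec:exist}

Consider a sweep starting at $\Sigma$, and iterate \eqref{Udelta}. The $N$-th term of the resulting Dyson series for $U^\delta_s\Psi$ is an integral over parameters $s_1<\ldots<s_N$ at which some particle changes its velocity. In between, all particles move on straight lines with the sweep. Substituting $d\tau_k=\dot\tau_k\,ds$ turns this term into an integral with measure $\mu_q$ over the histories with $N$ kinks, each with the schedule given by the sweep. We multiply out the Weyl operators using \eqref{Weyl}. The result is the formula for $\Phi^\delta$, except that each $\sigma(f_j,f_{j'})$ in \eqref{Theta} is replaced by $\sigma(\rho_\delta f_j,\rho_\delta f_{j'})$. By Lemmas~\ref{lem:S} and \ref{lem:Theta}, this phase converges almost everywhere to $\Theta(\gamma)$, whichever sweep was used. Lemma~\ref{lem:sum} now gives
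\be\label{conv}
U_s^\delta\Psi\to\Phi|_{\Sigma_s}\quad\text{in }\sH_{\Sigma_s}.
\ee

Next, put
\be
Y_s^{\delta,\delta'}=\int_0^sB_r^\delta\,T_r^{-1}U_r^{\delta'}\Psi\,dr.
\ee
By the same expansion, $-iT_sY_s^{\delta,\delta'}$ is the sum over histories with at least one kink, where the last kink of the schedule carries $\rho_\delta$ and the others carry $\rho_{\delta'}$. By Lemma~\ref{lem:sum}, $Y_s^{\delta,\delta'}$ has a limit $Y_s$ as $\delta,\delta'\to0$.

For $r<s$, only histories whose last kink has its parameter in $[r,s]$ contribute to $T_s(Y_s^{\delta,\delta'}-Y_r^{\delta,\delta'})$. The time of that kink is within $C|s-r|$ of some $x_k^0$. Lemma~\ref{lem:sum} with $\ell=1$ gives
\be\label{Holder}
\bigl\|Y_s^{\delta,\delta'}-Y_r^{\delta,\delta'}\bigr\|\le C\,|s-r|^\beta
\ee
uniformly in $\delta$ and $\delta'$. As $\beta>\frac12$, pointwise convergence and \eqref{Holder} imply convergence in $C^{1/2}$.

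By \eqref{Udelta}, $T_s^{-1}U_s^\delta\Psi=\Psi-iY_s^{\delta,\delta}$. So $\tilde\Psi_s=\Psi-iY_s$ by \eqref{conv}, and this curve is continuous. Since $B_r^\delta$ is bounded, $\int_0^sB_r^\delta\tilde\Psi_r\,dr=\lim_{\delta'\to0}Y_s^{\delta,\delta'}$. Therefore
\be
R^\delta=i\bigl(\lim_{\delta'\to0}Y^{\delta,\delta'}-Y\bigr)\to0\quad\text{in }C^{1/2}.
\ee
Thus $\Phi$ is a solution.

\subsection{Uniqueness}

By linearity, it suffices to consider a solution with initial datum 0. Take a sweep starting at $\Sigma$ and a vector $\Xi\in\sD_{\Sigma_1}$, and put $\xi_s=T_s^{-1}U_s^\delta(U_1^\delta)^{-1}\Xi$. Then $\dot\xi_s=-iB_s^\delta\xi_s$ and $\xi_1=T_1^{-1}\Xi$. The operators $U_{1-s}^\delta(U_1^\delta)^{-1}$ are the cut-off propagators of the reversed sweep. Applying \eqref{Holder} to that sweep shows that $\|\xi\|_{C^\beta}$ is bounded uniformly in $\delta$.

By \eqref{R}, the curve $\tilde\Psi_s-R_s^\delta$ has derivative $-iB_s^\delta\tilde\Psi_s$. Since $B_s^\delta$ is self-adjoint, $\frac d{ds}\langle\xi_s,\tilde\Psi_s-R_s^\delta\rangle=-\langle\dot\xi_s,R_s^\delta\rangle$. Integrating gives
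\be
\langle T_1^{-1}\Xi,\tilde\Psi_1\rangle=\int_0^1\langle\xi_s,dR_s^\delta\rangle.
\ee
Young's inequality \cite{You36} bounds such a Riemann--Stieltjes integral by $C\|\xi\|_{C^\beta}\|R^\delta\|_{C^{\beta'}}$ whenever $\beta+\beta'>1$; its proof applies unchanged to Hilbert space valued functions. With $\beta'=\frac12$, the right-hand side tends to 0. So $\tilde\Psi_1=0$. Every bounded part of a Cauchy surface lies on the final surface of some sweep, by truncation. Hence the solution vanishes almost everywhere on every Cauchy surface.

\subsection{Unitarity}

Suppose first that the functions $h,h',h''$ of the three surfaces differ by bounded amounts. By \eqref{conv}, $U_\Sigma^{\Sigma'}$ is an isometry, and it is the strong limit of $U_1^\delta$ for every sweep from $\Sigma$ to $\Sigma'$. The reversed sweep shows that $(U_1^\delta)^{-1}\to U_{\Sigma'}^\Sigma$ strongly. So $U_\Sigma^{\Sigma'}$ is unitary with inverse $U_{\Sigma'}^\Sigma$.

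If $h'$ lies between $h$ and $h''$ at every point, then the two linear sweeps can be joined to one sweep, and the composition law follows. In general, let $\Sigma_*$ be the graph of the pointwise median of $h,h',h''$. It is a Cauchy surface that lies between any two of the three. Hence
\be
U_{\Sigma'}^{\Sigma''}U_\Sigma^{\Sigma'}=U_{\Sigma_*}^{\Sigma''}U_{\Sigma'}^{\Sigma_*}U_{\Sigma_*}^{\Sigma'}U_\Sigma^{\Sigma_*}=U_{\Sigma_*}^{\Sigma''}U_\Sigma^{\Sigma_*}=U_\Sigma^{\Sigma''}.
\ee

Now let the surfaces be arbitrary. For data with positions in a compact set, formula \eqref{Phi} involves only the domain of influence of that set, which meets every Cauchy surface in a compact set. We can therefore truncate $h'-h$ and $h''-h$ at a large level without changing the vectors involved. This gives the isometry property and then the composition law, first for such data and by continuity for all data. Taking $\Sigma''=\Sigma$ gives unitarity. This proves part 1.

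\subsection{Further Properties}

\underline{Part 2.} Equation \eqref{separate} is preserved when segments are reversed or joined. So we may assume that $x_k$ moves away from $\Sigma$. A history ending at $q_{\tau_1}$ is of one of two kinds. Either line $k$ has no kink on the segment, and the history extends one ending at $q$. Or the last kink of line $k$ lies at some $x_k+\tau u_k$, and the history extends one ending at some $q'_\tau$; note that $q_\tau'\in\sS$ for almost every $u'$.

By Lemma~\ref{lem:Theta}, we may compute $\Theta$ with a schedule that first completes the shorter history and then moves particle $k$ alone. In histories of the second kind, give the last kink of line $k$ the cut-off $\rho_\delta$. Give all other kinks the cut-off $\rho_{\delta'}$. Then
\be
e^{-i\theta(\tau_1)}\Bigl[\Phi^{\delta'}(q)-i\int_0^{\tau_1}e^{i\theta(\tau)}(K_k^\delta\Phi^{\delta'})(q_\tau)\,d\tau\Bigr]
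\ee
is a sum of terms \eqref{Xi} over the histories ending at $q_{\tau_1}$, and its weights $a$ have the same limit as those of $\Phi^\delta(q_{\tau_1})$. By Lemma~\ref{lem:sum}(b), it tends to $\Phi(q_{\tau_1})$ as $\delta,\delta'\to0$. By Lemma~\ref{lem:sum}(a) and bounded convergence, we may first let $\delta'\to0$ under the integrals. This gives \eqref{separate}.

\medskip\noindent
\underline{Part 3.} A Poincar\'e transformation maps histories to histories and schedules to schedules. It preserves $\mu_q$, since $dt/u^0$ is proper time. It preserves $\Theta$, by Lemma~\ref{lem:S} and \eqref{V}. Moreover, $gc(q)=c(gq)$, and the domain of integration in \eqref{Z} is covariant. So $g$ maps $\Phi^\delta$, formed from $\Sigma,\Psi,\rho$, to the same expression formed from $g\Sigma,g\Psi,\rho\circ\Lambda^{-1}$. The limit does not depend on the shape, which proves covariance.

If $g$ preserves the soft parts, as it does for $\sum_ke_k=0$ or for translations, then $\pi(g)$ acts on $\sH_\Sigma$. The group law follows from covariance and part 1. By \eqref{Phi}, the matrix elements of $\pi(g)$ between vectors in $\sD_\Sigma$ are Borel functions of $g$. A weakly measurable unitary representation of a Lie group on a separable Hilbert space is strongly continuous.

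\medskip\noindent
\underline{Part 4.} The first statement holds because broken lines are timelike. For the second, a timelike line from $\Sigma$ to $\Sigma'$ with one end in $\Sigma\cap\Sigma'$ consists of a single point. The function in question therefore has the same value at both ends of $\gamma_k$, for almost every history in \eqref{Phi}.

\medskip\noindent
\underline{Part 5.} Let $W^\delta_s$ be the operator \eqref{field} on $\sH_{\Sigma_s}$, with $c(q)$ replaced by $\rho_\delta c(q)$. By \eqref{Weyl}, it commutes with every $\dot\tau_kK_k^\delta$. Along a straight line, $\dot c_k=-ie_k\dot\tau_ku_ke^{ip\cdot x_k}$. Hence
\be
-2\frac{d}{ds}\sigma(\rho_\delta c,b)=\sum_ke_k\dot\tau_k\,u_k\cdot A_{\rho_\delta b}(x_k)=:I_s^\delta,
\ee
and this function is uniformly bounded. It follows that
\be
(U_1^\delta)^{-1}W_1^\delta U_1^\delta=W_0^\delta+i\varepsilon\int_0^1(U_s^\delta)^{-1}\,W_s^\delta I_s^\delta\,U_s^\delta\,ds.
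\ee
Every factor is uniformly bounded and converges strongly as $\delta\to0$. Take this limit, subtract the identity, divide by $i\varepsilon$, and let $\varepsilon\to0$. By Stone's theorem, the two generators have the same domain and satisfy \eqref{Maxwell}. This completes the proof of Theorem~\ref{thm:1}.\qed

\section{Proofs: Single-Time Evolution}\label{sec:singleproofs}

\subsection{Removal of the Cut-Off}\label{sec:dress}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Write $\sigma_\delta(\cdot,\cdot)=\sigma(\rho_\delta\,\cdot,\rho_\delta\,\cdot)$, $o_k=c_k(x_k,w)$, $\hat c_k=c_k-o_k$, and $\hat c=\sum_k\hat c_k$. We regard $\psi_t=e^{itH_f}e^{-itH_\delta}\psi_0$ as a function of configurations at time $t$, and we compute the equation for $D_\delta(q)\psi_t(q)$. A dot will denote the $t$-derivative along straight lines.

First omit the $J_{k,\delta}$. The transverse part of $\dot{\hat c}_k$ is $-ie_k\bv_k^\perp e^{ip\cdot x_k}$, so the Schr\"odinger equation reads
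\be
\dot\psi=-\bigl(a^\dagger(\rho_\delta\dot{\hat c})-a(\rho_\delta\dot{\hat c})\bigr)\psi-i\Bigl(V_\delta^C+\sum_kE_{k,\delta}\Bigr)\psi.
\ee
By \eqref{Weyl}, $\frac d{dt}W(f)=W(f)\bigl(a^\dagger(\dot f)-a(\dot f)-i\sigma(\dot f,f)\bigr)$. So along straight lines, $D_\delta\psi$ changes only by a phase:
\be\label{dressed}
i\frac{d}{dt}D_\delta\psi=\Bigl[\sigma_\delta(\dot{\hat c},\hat c)-\frac d{dt}\sigma_\delta(c,o)+V^C_\delta+\sum_kE_{k,\delta}\Bigr]D_\delta\psi.
\ee
This is the explicit propagator mentioned in Section~\ref{sec:single}. The one-particle terms in the bracket cancel, because $\sigma_\delta(\dot{\hat c}_k,\hat c_k)=-E_{k,\delta}$ and $\sigma_\delta(c_k,o_k)=0$. What remains is
\be
\sum_{k\ne l}\bigl[\sigma_\delta(\dot c_k,c_l)-2\sigma_\delta(\dot c_k,o_l)+\sigma_\delta(\dot o_k,o_l)\bigr]+V^C_\delta.
\ee
At equal times, after dropping a term that is odd in $\bp$,
\be
\sigma_\delta(\dot c_k,o_l)=\sigma_\delta(\dot o_k,o_l)=e_ke_l\int\frac{d^3\bp}{(2\pi)^3}\,\frac{\rho_\delta^2\,\cos\bigl(\bp\cdot(\bx_k-\bx_l)\bigr)}{2\omega^2}.
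\ee
The sum of this expression over $k\ne l$ is $V_\delta^C$. So the instantaneous Coulomb energy cancels, and the bracket in \eqref{dressed} equals $\sum_{k\ne l}\sigma_\delta(\dot c_k,c_l)$.

Now restore the $J_{k,\delta}$. Since $o(q')=o(q)$, \eqref{Weyl} gives
\be
D_\delta(q)D_\delta(q')^{-1}=e^{i\sigma_\delta(c(q),c(q'))}\,W\bigl(\rho_\delta\,(c(q)-c(q'))\bigr).
\ee
Thus $D_\delta\psi_t$ evolves by the cut-off propagator of the sweep through horizontal planes, except that $\sigma_\delta$ replaces $\sigma$ in the phase of \eqref{K} and in $V_k\dot\tau_k=\sum_{l\ne k}\sigma(\dot c_k,c_l)$.

Replacing $\sigma$ by $\sigma_\delta$ convolves $S$ in space with $\varphi_\delta*\varphi_\delta$. By Lemma~\ref{lem:S}, the modified phases and potentials converge locally uniformly where the positions are distinct. So for every history with disjoint lines, the total phase converges to $\Theta(\gamma)$. Take $\psi_0=D_\delta^{-1}\Psi$ with $\Psi\in\sD_\Sigma$. As in Section~\ref{sec:exist}, Lemma~\ref{lem:sum} shows that $D_\delta\psi_t\to U_\Sigma^{g_t\Sigma}\Psi$. Finally, $D_\delta\psi_t=g_tD_\delta e^{-itH_\delta}\psi_0$, because $g_t$ acts on $\sF_0$ as $e^{itH_f}$. This proves the claim on $\sD_\Sigma$, and by unitarity on $\sH_\Sigma$.
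\end{proof}

\subsection{Short-Time Behavior}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Choose $\bar u\ne\bar u'$ with $\kappa_1(\bar u\cdot\bar u')\ne0$, and let $O$ be a small ball around $\bar u$. Let $\psi$ be the indicator function of a product of small balls around a configuration with distinct positions and $u_1=\bar u'$. Put $\Psi(q)=\psi(q)\,|\nu_q1_{\omega\le1}\rangle$.

Consider \eqref{Phi} at time $t$ and for $u_1\in O$. Histories without kinks do not contribute. Those with two or more kinks contribute $O(t^{2\beta})=o(t)$ in norm, by Lemma~\ref{lem:sum} with $\ell=2$. A history with one kink contributes only if the kink is on line 1. It is then described by the kink time $t'\in[0,t]$ and the earlier velocity $u'$.

The squared norm of the one-kink term at $q$ is a double integral over two such histories, with data $(t',u')$ and $(t'',u'')$, kink functions $f',f''$, and coefficients $\lambda',\lambda''$. Put
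\be
\zeta=-\frac1{4\pi^2}\int dn\;\lambda'\cdot\lambda''.
\ee
By \eqref{lambda}, if the balls are small, then $\zeta_0\le\zeta\le2\eta$ for some $\zeta_0>0$. The two kinks differ by the timelike vector $(t'-t'')u_1/u_1^0$. By \eqref{hard}, applied to $f'$ and $-f''$, the limit of $\log\cA$ is $-\zeta\log|t'-t''|+O(1)$. Hence the limit of $\cA$ is at least $C^{-1}t^{-\zeta_0}$.

The phase of the integrand contains $\sigma(f',f'')=\pm\pi\zeta/2$, which has modulus less than $\pi/4$. The rest of the phase comes from $\Theta$ and from the terms with the $b_q$. Since the positions stay apart, it is a uniformly continuous function of the data, and it vanishes when the two histories agree. So it is smaller than $\pi/12$ in modulus if $t$ and the balls are small. The real part of the integrand is therefore at least $C^{-1}t^{-\zeta_0}$ wherever the integrand is non-zero. For $q$ in a fixed set of positive measure, $t'$ and $t''$ range over all of $[0,t]$, and $u'$ and $u''$ over a fixed ball. So the one-kink term has squared norm at least $C^{-1}t^{2-\zeta_0}$, and it dominates the others.
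\end{proof}

\section{Conclusions}\label{sec:concl}

We have constructed a multi-time theory of point charges that emit and absorb photons in 1+3 dimensions, with no cut-off of any kind. Its evolution is unitary between Cauchy surfaces, local, and Poincar\'e covariant, and it is the limit of the standard Hamiltonian dynamics at fixed charges. So covariant multi-time equations can serve as the rigorous definition of an interacting quantum field model in physical space-time.

Three questions remain open. First, we do not claim that the bound $\eta<\frac14$ is optimal; the integral over two neighboring kinks diverges only from $\eta=\frac12$ on. Second, our constants grow with the time interval, so they say nothing about scattering. Third, the proof uses that the charges move on timelike lines with bounded rapidity changes. The Dirac equation, and a matter sector with positive energy and pair creation, will require other methods.

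\begin{thebibliography}{99}

\bibitem{BR18} D.~Bahns and K.~Rejzner: The quantum sine-Gordon model in perturbative AQFT. {\it Commun. Math. Phys.} {\bf 357}: 421 (2018)

\bibitem{BN37} F.~Bloch and A.~Nordsieck: Note on the radiation field of the electron. {\it Phys. Rev.} {\bf 52}: 54 (1937)

\bibitem{DN19} D.-A.~Deckert and L.~Nickel: Multi-time dynamics of the Dirac-Fock-Podolsky model of QED. arXiv:1903.10362

\bibitem{DFP} P.~A.~M.~Dirac, V.~A.~Fock, and B.~Podolsky: On quantum electrodynamics. {\it Phys. Z. Sowjetunion} {\bf 2}: 468 (1932)

\bibitem{FHV26} M.~Falconi, B.~Hinrichs, and J.~Valent\'in Mart\'in: Wave function renormalization for particle-field interactions. arXiv:2603.07045

\bibitem{Fro76} J.~Fr\"ohlich: Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems. {\it Commun. Math. Phys.} {\bf 47}: 233 (1976)

\bibitem{FMS79} J.~Fr\"ohlich, G.~Morchio, and F.~Strocchi: Infrared problem and spontaneous breaking of the Lorentz group in QED. {\it Phys. Lett. B} {\bf 89}: 61 (1979)

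\bibitem{Gro73} L.~Gross: The relativistic polaron without cutoffs. {\it Commun. Math. Phys.} {\bf 31}: 25 (1973)

\bibitem{GP77} J.~Gunson and L.~S.~Panta: Two-dimensional neutral Coulomb gas. {\it Commun. Math. Phys.} {\bf 52}: 295 (1977)

\bibitem{HT22} J.~Henheik and R.~Tumulka: Interior-boundary conditions for the Dirac equation at point sources in 3 dimensions. arXiv:2006.16755

\bibitem{JSW20} J.~Junnila, E.~Saksman, and C.~Webb: Imaginary multiplicative chaos: moments, regularity and connections to the Ising model. {\it Ann. Appl. Probab.} {\bf 30}: 2099 (2020)

\bibitem{Kib68} T.~W.~B.~Kibble: Coherent soft-photon states and infrared divergences. I. Classical currents. {\it J. Math. Phys.} {\bf 9}: 315 (1968)

\bibitem{KR87} G.~P.~Korchemsky and A.~V.~Radyushkin: Renormalization of the Wilson loops beyond the leading order. {\it Nucl. Phys. B} {\bf 283}: 342 (1987)

\bibitem{KF70} P.~P.~Kulish and L.~D.~Faddeev: Asymptotic conditions and infrared divergences in quantum electrodynamics. {\it Theor. Math. Phys.} {\bf 4}: 745 (1970)

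\bibitem{Lie15} M.~Lienert: A relativistically interacting exactly solvable multi-time model for two mass-less Dirac particles in 1+1 dimensions. arXiv:1411.2833

\bibitem{LN20} M.~Lienert and L.~Nickel: Multi-time formulation of particle creation and annihilation via interior-boundary conditions. arXiv:1808.04192

\bibitem{LNo19} M.~Lienert and M.~N\"oth: Existence of relativistic dynamics for two directly interacting Dirac particles in 1+3 dimensions. arXiv:1903.06020

\bibitem{LT20} M.~Lienert and R.~Tumulka: Born's rule for arbitrary Cauchy surfaces. arXiv:1706.07074

\bibitem{LT24} M.~Lienert and R.~Tumulka: Multi-time version of the Landau-Peierls formulation of quantum electrodynamics. arXiv:2410.04535

\bibitem{LNT} S.~Lill, L.~Nickel, and R.~Tumulka: Consistency proof for multi-time Schr\"odinger equations with particle creation and ultraviolet cut-off. arXiv:2001.05920

\bibitem{Maj32} E.~Majorana: Teoria relativistica di particelle con momento intrinseco arbitrario. {\it Nuovo Cimento} {\bf 9}: 335 (1932)

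\bibitem{MS16} G.~Morchio and F.~Strocchi: The infrared problem in QED: a lesson from a model with Coulomb interaction and realistic photon emission. arXiv:1410.7289

\bibitem{Nel64} E.~Nelson: Interaction of nonrelativistic particles with a quantized scalar field. {\it J. Math. Phys.} {\bf 5}: 1190 (1964)

\bibitem{PT14} S.~Petrat and R.~Tumulka: Multi-time wave functions for quantum field theory. {\it Ann. Phys.} {\bf 345}: 17 (2014)

\bibitem{Pol80} A.~M.~Polyakov: Gauge fields as rings of glue. {\it Nucl. Phys. B} {\bf 164}: 171 (1980)

\bibitem{You36} L.~C.~Young: An inequality of the H\"older type, connected with Stieltjes integration. {\it Acta Math.} {\bf 67}: 251 (1936)

\end{thebibliography}

\end{document}
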